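\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{asm}{Assumption (A)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exact Simulation of Both Extrema of Stable and Related L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that samples exactly from the joint law of the terminal value, the supremum, the infimum and the times of both extrema, for every non-monotone stable process of index $\alpha<2$. Its running time has moments of all orders. The same holds for a class of L\'evy processes with completely monotone jumps that contains the tempered stable processes of index greater than one. A second algorithm samples the terminal value, the supremum and the time of the supremum of a stable process, as well as the endpoint of a stable meander. Its running time has an exponential tail, uniformly over all parameters.
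\end{abstract}
\keywords{exact simulation; $\eps$-strong simulation; stable process; tempered stable process; stable meander}

\maketitle

\section{Introduction}

Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo~\cite{GMU19} showed how to sample the supremum of a stable process exactly, in almost surely finite time. Here we sample the whole vector
\[
\chi=(X_1,\ov X,\ov\tau,\un X,\un\tau),
\]
where $\ov X$ and $\un X$ are the supremum and the infimum of a L\'evy process $X$ on $[0,1]$, attained at the times $\ov\tau$ and $\un\tau$. We also bound the running time. The method (Algorithm~\ref{alg:main} below) makes no use of scaling. It requires the following property of the L\'evy measure $\nu$ of $X$.

\begin{asm}
We have $\nu(dx)=\nu_0(dx)+f(x)\,dx$, where $\nu_0$ is a finite measure and
\[
f(\pm x)=\int_{(1,\infty)}e^{-\lambda x}\mu_\pm(d\lambda),\qquad x>0,
\]
for some measures $\mu_\pm$. For some $\alpha\in(0,2)$, the function $x^{1+\alpha}(f(x)+f(-x))$ is bounded away from $0$ and $\infty$ on $(0,1]$.
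\end{asm}

\begin{thm}\label{thm:main}
Let $X$ satisfy {\normalfont(A)} and let $0$ be regular for both half-lines. Then Algorithm~\ref{alg:main} stops almost surely and yields an exact sample of $\chi$. If moreover
\begin{equation}\label{eq:B}
\liminf_{t\downarrow0}\min\{\PP(X_t>0),\PP(X_t<0)\}>0,
\end{equation}
then there are $C,\kappa>0$ such that its running time $\mathcal T$ satisfies $\PP(\mathcal T>x)\le C\exp(-x^\kappa)$ for all $x>0$. In particular, these conclusions hold for every non-monotone stable process of index $\alpha<2$.
\end{thm}

Throughout, stable means strictly stable. By Bernstein's theorem, (A) covers the L\'evy densities that are completely monotone on each half-line and of order $|x|^{-1-\alpha}$ at the origin: the exponentials with $\lambda\le1$ have finite total mass and go into $\nu_0$. A Gaussian component is allowed. Regularity is automatic if $X$ has infinite variation, and it also follows from~\eqref{eq:B}. Condition~\eqref{eq:B} holds whenever a rescaling of $X_t$ converges in law, as $t\downarrow0$, to a variable that takes both signs. This includes stable processes with drift and tempered stable (CGMY) processes when $\alpha>1$, normal inverse Gaussian processes, and all processes with a Gaussian component.

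For a stable process, the exit time from an interval $(-a,b)$ containing $0$ has the law of $\max\{\ov X/b,-\un X/a\}^{-\alpha}$, by scaling. Theorem~\ref{thm:main} therefore gives exact samples of two-sided exit times, with no symmetry assumption.

\subsection{Exact Simulation Algorithm}\label{subsec:alg}
Running time is the number of operations in the usual idealised model~\cite{Dev86}. An operation is an arithmetic step on real numbers, a comparison, a memory access, an evaluation of $\lfloor\cdot\rfloor$, $\exp$, $\log$ or $\sin$, or the draw of a uniform variable. The required input is listed in Section~\ref{sec:path}. It does not include the densities of $X$ or a sampler for its increments.

Under the hypotheses of Theorem~\ref{thm:main}, the times $\ov\tau$ and $\un\tau$ are a.s.\ unique, because the increments of $X$ have no atoms. Regularity, applied at $0$ and at the jump times, to $X$ and to its time reversal, shows that they lie in $(0,1)$ and are continuity points of $X$. Hence they are distinct. Let $\tau_1<\tau_2$ be these two times in increasing order. It suffices to sample
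\[
Z=(\tau_1,\tau_2,X_{\tau_1},X_{\tau_2},X_1),
\]
since the larger of $X_{\tau_1}$ and $X_{\tau_2}$ is $\ov X$.

The algorithm has two ingredients. The first is a path of $X$ that is revealed on demand. Its extrema over any interval can be computed to $n$ binary places at a cost polynomial in $n$ (Proposition~\ref{prop:path}). This gives the digits of $Z$, but never $Z$ itself.

The second ingredient removes the error. We shift the increments of $X$ cyclically on two intervals around $\tau_1$ and $\tau_2$, called the \emph{frame}, and change the sizes of three \emph{marked jumps}. These five parameters move $Z$ in a volume-preserving way. A point $z$ that $Z$ can reach by such a move is called \emph{admissible}; see Section~\ref{sec:adm} for the definitions. We propose uniform points in shrinking cubes around $Z$ and return the first admissible one. The proposals are known exactly, and finitely many digits of the path decide whether a proposal is admissible.

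\begin{algorithm}
\caption{Exact sampling from the law of $Z$}\label{alg:main}
\begin{algorithmic}[1]
\State Start the construction of a path of $X$ and draw $\Theta$ uniformly from $[0,1)^3$
\State Find the frame of $X$, its level $l$ and its marked jumps
\For{$n=l,l+1,\ldots$}
\State Find the cube $Q_n$ of the grid $(0,0,\Theta)+2^{-n}\ZZ^5$ that contains $Z$
\State Draw $z_n$ uniformly from $Q_n$
\State If $z_n$ is admissible, \Return $z_n$
\EndFor
\end{algorithmic}
\end{algorithm}

The constants in Theorem~\ref{thm:main} depend on $X$. If only one extremum of a stable process is needed, a simpler algorithm has a cost that is bounded independently of the parameters.

\begin{thm}\label{thm:uniform}
There is an absolute constant $C$ with the following property. Let $Y$ be any stable process of index $\alpha\in(0,2]$ with $\rho=\PP(Y_1>0)\in(0,1)$. Then the triplet $(Y_1,\ov Y,\ov\tau)$, and the endpoint of the meander of $Y$ of length one, can each be sampled exactly in a time $\mathcal T$ with $\PP(\mathcal T>x)\le Ce^{-x/C}$ for all $x>0$.
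\end{thm}

Some questions remain open. We do not prove a uniform bound for the full vector $\chi$. We give no moment bound when~\eqref{eq:B} fails, as it does for the asymmetric Cauchy process. Processes with an irregular half-line, such as those of finite variation with non-zero drift, are covered by Proposition~\ref{prop:path} but not by Theorem~\ref{thm:main}. We have not optimised the constants and we report no numerical experiments.

\subsection{Related literature}
The algorithm of~\cite{GMU19} applies dominated coupling from the past to a perpetuity for $\ov Y$. It returns this single variable, and a quantitative bound on its expected running time is left open there. Theorem~\ref{thm:uniform} gives such a bound, for a different algorithm.

The same authors describe in~\cite{GMU20} the convex minorant of a stable meander, which leads to the series~\eqref{eq:M} below. They obtain $\eps$-strong algorithms, that is, approximations with almost sure error bounds, and note that their exact method does not extend to the meander. Stick-breaking approximations of the one-sided triplet are studied in~\cite{GMU22} for general L\'evy processes and in~\cite{GM23} for tempered ones. All of these rest on the description of the concave majorant in~\cite{PU12}, which does not determine the opposite extremum.

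Chi samples exactly the first passage or first exit event of certain processes of bounded variation~\cite{Chi1}, of certain symmetric processes embedded in a subordinated Brownian motion~\cite{Chi2}, and of spectrally positive stable processes~\cite{Chi3}. Grabchak~\cite{Gra26} samples the marginals of tempered stable processes of infinite variation. We know of no earlier exact algorithm for the pair $(\ov Y,\un Y)$, or even for $(Y_1,\ov Y)$, that covers general $(\alpha,\rho)$.

Several of our tools are borrowed. The notion of $\eps$-strong simulation is from~\cite{BPR12}, and it was used to produce exact samples in, for instance,~\cite{BM18}. Bounding all coefficients of a multiscale expansion in advance is an idea from~\cite{BC15}. We do this by drawing the most extreme coefficient first, as in~\cite{MTM14}. The shrinking cubes are a version of Neal's shrinkage procedure for slice sampling~\cite{Nea03}, and Theorem~\ref{thm:uniform} uses Wilson's layered multishift coupler~\cite{Wil00}. Bisection of gamma processes appears in~\cite{ALT03}, and approximation of completely monotone jumps by exponential ones in~\cite{HK16}.

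Section~\ref{sec:series} proves Theorem~\ref{thm:uniform}. Section~\ref{sec:path} constructs the path used in Algorithm~\ref{alg:main}, Section~\ref{sec:adm} shows that the output has the right law, and Section~\ref{sec:time} completes the proof of Theorem~\ref{thm:main}.

\section{Stochastic Series}\label{sec:series}

We write $\NN=\{1,2,\ldots\}$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. In this section they are absolute; later they may depend on $X$. A variable $W\ge0$ is \emph{light} if $\PP(W>x)\le Ce^{-x/C}$. Finite sums of light variables are light, whatever their dependence.

Both algorithms take their randomness from an infinite array whose entries are bounded in advance.

\begin{lem}\label{lem:array}
Fix $d\in\NN$ and put $p_v=\prod_{r=1}^d(v_r(v_r+1))^{-1}$ for $v\in\NN^d$. One can draw a variable $H\ge2$, and afterwards any requested entry of an array $(U_v)_{v\in\NN^d}$, in $O(d)$ operations each, so that the $U_v$ are i.i.d.\ uniform on $(0,1)$,
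\[
\min\{U_v,1-U_v\}\ge p_v/H\quad\text{for all }v,\qquad\text{and}\qquad\PP(H>x)\le4/x.
\]
\end{lem}

\begin{proof}
Let $E_*$ and $(E_v)$ be independent standard exponentials. Let $v_*$ be independent of them with law $(p_v)$; its coordinates are integer parts of reciprocals of uniforms. Independent exponential clocks with rates $p_v$ first ring at a standard exponential time. The clock that rings is independent of that time and has law $(p_v)$, and the others start afresh. Hence the variables $E'_v=p_vE_*+1_{\{v\ne v_*\}}E_v$ are i.i.d.\ standard exponential. Let $U_v$ be $(1-e^{-E'_v})/2$ or one minus this number, according to a fair coin. Since $1-e^{-x}\ge x/(1+x)$, we may take $H=2+2/E_*$.
\end{proof}

We recall a consequence of~\cite[Thm~1]{PU12}. Let $X$ be a L\'evy process with atomless marginals and $(\ell'_n)$ a uniform stick-breaking of $[0,T]$. Given $(\ell'_n)$, let the $\zeta_n$ be independent with the laws of $X_{\ell'_n}$. Then, with the supremum taken over $[0,T]$,
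\begin{equation}\label{eq:SB}
(\ov\tau,\ov X,\ov X-X_T)\overset d=\sum_{n\ge1}\big(\ell'_n1_{\{\zeta_n>0\}},\zeta_n^+,\zeta_n^-\big).
\end{equation}

Now let $Y$ be stable, normalised as in~\cite[App.~A]{GMU19}. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$, and $\Gamma_0=0$. Independently, let $S_1,S_2,\ldots$ be i.i.d.\ with the law of $Y_1$ given $Y_1>0$. Define
\begin{equation}\label{eq:M}
M_\rho=\sum_{n\ge1}\ell_n^{1/\alpha}S_n,\qquad\ell_n=e^{-\Gamma_{n-1}/\rho}-e^{-\Gamma_n/\rho}.
\end{equation}
This variable has the law of the endpoint of the meander~\cite{GMU20}. Let $M_{1-\rho}$ be the corresponding variable for $-Y$. Then, with independent variables on the right and $\vartheta\sim\mathrm{Beta}(\rho,1-\rho)$,
\begin{equation}\label{eq:triple}
(\ov\tau,\ov Y,\ov Y-Y_1)\overset d=\big(\vartheta,\vartheta^{1/\alpha}M_\rho,(1-\vartheta)^{1/\alpha}M_{1-\rho}\big).
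\end{equation}
Indeed, the atoms of a Poisson process with intensity $\rho t^{-1}e^{-t}dt$ have a $\mathrm{Gamma}(\rho)$ sum. The normalised atoms are independent of this sum and, in size-biased order, have the law of $(\ell_n)$; see~\cite[Ch.~9]{Kin93}. The sticks in~\eqref{eq:SB} are the case $\rho=1$. Colouring them by the sign of $\zeta_n$ splits the Poisson process into independent ones with parameters $\rho$ and $1-\rho$, and~\eqref{eq:triple} follows by scaling.

We need two facts about $M_\rho$, both uniformly in $(\alpha,\rho)$: a bound on the tail of the series, and a uniformly distributed component in its first term.

\subsection{The tail of the series}
Put $\phi(u)=\log(\pi u/\sin\pi u)=-\sum_{n\ge1}\log(1-u^2/n^2)$ on $[0,1)$. For $a\in(0,1]$ define
\[
\Phi_a(u,x)=a\big(\phi(u)-\phi(au)\big)+(1-a)\big(\phi(u)-\phi((1-a)u)-\log x\big).
\]
Let $U,U'$ be uniform and $E,E'$ standard exponential, all independent. The representation of $S_1$ through two positive stable variables, together with Kanter's formula (see~\cite[App.~A]{GMU19}), reads $S_1\overset d=s_0\tilde S$, where
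\begin{equation}\label{eq:kanter}
\log\tilde S=\tfrac1\alpha\Phi_{\alpha\rho}(U,E)-\Phi_\rho(U',E'),\qquad s_0=\frac{(\alpha\rho)^\rho(1-\alpha\rho)^{1/\alpha-\rho}}{\rho^\rho(1-\rho)^{1-\rho}},
\end{equation}
and $0^0=1$. The variables $E$ and $E'$ enter $\tilde S$ with exponents $-(1-\alpha\rho)/\alpha$ and $1-\rho$. Let $\gamma$ be the exponent of larger modulus. Then $0\ne\gamma<1$. Also $|1/\alpha-1|\le|\gamma|$, because $1/\alpha-1$ is the difference of the two moduli.

Let $\xi=\max\{(1-U)^{-1},(1-U')^{-1},E,1/E,E',1/E'\}$. The series for $\phi$ gives $0\le\phi'(u)\le2/(1-u)$, so $\phi(u)\le-2\log(1-u)$. Hence $|\Phi_a|\le\min\{3\log\xi,5(1-a)\xi\}$ for both terms in~\eqref{eq:kanter}, and
\begin{equation}\label{eq:logS}
|\log\tilde S|\le\min\{(3+3/\alpha)\log\xi,\ 10|\gamma|\xi\}.
\end{equation}

The law of $M_\rho$ degenerates as $\gamma\to0$, so we centre the series. Take i.i.d.\ copies $(\tilde S_n,\xi_n)$ and put $\theta=1_{\{\alpha\ge1/2\}}$ and $t_n=\ell_n^{1/\alpha}\tilde S_n-\theta\ell_n$. Since $\sum_n\ell_n=1$, we have $M_\rho/s_0=\theta+\sum_nt_n$.

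If $\alpha\ge1/2$, then~\eqref{eq:logS} and $|e^x-e^y|\le|x-y|\max\{e^x,e^y\}$ give
\[
|t_n|\le|\gamma|\big(\log(1/\ell_n)+10\xi_n\big)\ell_n^{1/2}\xi_n^9\le12|\gamma|\ell_n^{1/4}\xi_n^{10}.
\]
If $\alpha<1/2$, then $0\le t_n\le(\ell_n\xi_n^5)^{1/\alpha}$. In both cases
\begin{equation}\label{eq:tail}
\sum_{r>n}|t_r|\le\Psi\Big(\sum_{r>n}\ell_r^{1/4}\xi_r^{10}\Big),\qquad\Psi(x)=\begin{cases}12|\gamma|x,&\alpha\ge1/2,\\x^{1/\alpha},&\alpha<1/2.\end{cases}
\end{equation}

Use Lemma~\ref{lem:array} with $d=3$. Obtain the number $N_j$ of Poisson points in $[j-1,j)$ by inversion from $U_{(j,1,5)}$, and place these points with fresh randomness. A Poisson variable of mean one is at least $n$ with probability at most $e^{2-n}$, so $N_j\le C\log(Hj)$. If $\Gamma_{r-1}$, $r\ge2$, is the $i$-th point in $[j-1,j)$, build $\tilde S_r$ from $U_{(j,i,1)},\ldots,U_{(j,i,4)}$, taking exponentials of the form $-\log U_v$. Then $\xi_r\le CHj^2i^2$ and $\ell_r\le e^{1-j}$. Therefore, for $n\ge1$,
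\[
\sum_{r>n}\ell_r^{1/4}\xi_r^{10}\le\sum_{j>\Gamma_n}e^{(1-j)/4}N_j(CHj^2N_j^2)^{10}\le C_0H^{11}e^{-\Gamma_n/5}
\]
with a computable absolute constant $C_0$. So the sum on the left of~\eqref{eq:tail} is at most $\eps_n=\Psi(C_0H^{11}e^{-\Gamma_n/5})$.

\subsection{The first term}
We build $\tilde S_1$ from fresh randomness. Write the exponential that carries the exponent $\gamma$ as the product of a uniform variable $V$ and an independent sum of two standard exponentials. Then $\tilde S_1=AV^\gamma$ with $A$ independent of $V$. With another uniform $V'$, put $A'=\tilde S_1(V')^{\gamma/(1-\gamma)}$.

The density of $V^\gamma$ is proportional to $x^{1/\gamma-1}$ on its support, where it is monotone with its maximum at $1$. The variable $(A'/A)^{1/\gamma-1}=V'(V^\gamma)^{1/\gamma-1}$ is a uniform height under the graph of this function. Hence, given $(A,A')$, the variable $\tilde S_1$ is uniform between $A$ and $A'$. Put
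\[
w=\ell_1^{1/\alpha}|A-A'|,\qquad R_n=\theta(1-\ell_1)+\ell_1^{1/\alpha}\min\{A,A'\}+\sum_{r=2}^nt_r,\qquad R=\lim_nR_n.
\]
Then $|R-R_n|\le\eps_n$, and $M_\rho/s_0$ is uniform on $(R,R+w)$ given $(R,w)$. Moreover,
\begin{equation}\label{eq:w}
w\ge\ell_1^{1/\alpha}\tilde S_1|V^{-\gamma}-1|\ge\min\{1,|\gamma|\}(1-V)\ell_1^{1/\alpha}\tilde S_1.
\end{equation}

\begin{algorithm}
\caption{Exact sampling from the law of $M_\rho$}\label{alg:meander}
\begin{algorithmic}[1]
\State Draw $H$, $\Gamma_1$, $(A,A')$ and an independent uniform $\Theta$; compute $w$ and put $n=1$
\While{$\lceil(R_n-\eps_n)/w-\Theta\rceil\ne\lceil(R_n+\eps_n)/w-\Theta\rceil$}
\State Increase $n$ by one and draw $\Gamma_n$ and $\tilde S_n$
\EndWhile
\State \Return $s_0w(\Theta+\lceil R_n/w-\Theta\rceil)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The output of Algorithm~\ref{alg:meander} equals $s_0w(\Theta+\lceil R/w-\Theta\rceil)$. Given $(R,w)$, this is uniform on $s_0(R,R+w)$, so it has the law of $M_\rho$.

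The distance $D$ from $R/w-\Theta$ to $\ZZ$ is uniform on $(0,1/2)$, and the loop ends once $2\eps_n<wD$. Put $\eta=D(1-V)\ell_1^2\xi_1^{-9}$. If $\alpha\ge1/2$, then $|\gamma|\le2$, and~\eqref{eq:logS} and~\eqref{eq:w} give $wD\ge|\gamma|\eta/2$. If $\alpha<1/2$, then $|\gamma|\ge1$ and they give $wD\ge\eta^{1/\alpha}$. In both cases the loop ends once
\[
\Gamma_n>W:=5\log(48C_0H^{11}/\eta).
\]
The variable $W$ is light, since $\ell_1\ge1-e^{-\Gamma_1}$ and $\PP(\xi_1>x)\le6/x$.

The work in the interval $[j-1,j)$ takes $O(1+N_j)$ operations, if its points are placed in order by normalised exponential spacings. So, for $x\in\NN$, the running time is at most $Cx$ unless $W>x$, or $(x,2x)$ contains no point, or $[0,2x]$ contains more than $4x$ points. Each of these events has probability at most $Ce^{-x/C}$.

For the triplet, use~\eqref{eq:triple}. J\"ohnk's method~\cite[Ch.~IX]{Dev86} draws $\vartheta$ as $U^{1/\rho}/(U^{1/\rho}+(U')^{1/(1-\rho)})$, conditioned on the denominator being at most one. Its acceptance probability is $\Gamma(1+\rho)\Gamma(2-\rho)\ge\pi/4$.
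\end{proof}

\section{The path $X$ in Algorithm~\ref{alg:main}}\label{sec:path}

From now on $X$ satisfies (A). Let $\sigma\ge0$ be its Gaussian coefficient, and put $\beta=2$ if $\sigma>0$ and $\beta=\alpha$ otherwise. Regularity is not needed in this section.

\begin{prop}\label{prop:path}
One can construct a path of $X$ on $[0,1]$, revealed on demand, with the following property. There is a light variable $W$ such that, for every interval $A\subset[0,1]$ and every $n\in\NN$, the numbers $\sup_AX$ and $\inf_AX$ can be computed to within $2^{-n}$ in at most $C(n+W)^C$ operations.
\end{prop}

We call such a computation a \emph{query of precision $n$}. The interval may be a single point, and it may depend on earlier answers. Every variable is stored when it is first drawn. Searching the stored list at most squares the total running time, so we ignore this cost.

The letter $W$ denotes light variables that may change from line to line. They will come from the following consequence of the union bound:
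\begin{equation}\label{eq:union}
\begin{gathered}
\text{if }\PP(E_{n,j})\le C2^{Cn-\kappa j}\text{ for all }n,j\in\NN,\text{ then, for some constant }C'\\
\text{and some light }W,\text{ no event }E_{n,j}\text{ with }j\ge C'n+W\text{ occurs.}
\end{gathered}
\end{equation}
Indeed, with $C'=(C+1)/\kappa$, the probabilities with $j\ge C'n+x$ sum to $O(2^{-\kappa x})$.

\subsection{Decomposition into gamma jumps}
For $\lambda\in(2^{k-1},2^k]$, expand $e^{-\lambda x}=e^{-2^kx}e^{(2^k-\lambda)x}$ using the power series of the second factor. This gives the exact identity
\[
f(\pm x)=\sum_{k,m\in\NN}c_{\pm,k,m}\frac{2^{km}x^{m-1}e^{-2^kx}}{(m-1)!},\qquad c_{\pm,k,m}=2^{-k}\int_{(2^{k-1},2^k]}(1-2^{-k}\lambda)^{m-1}\mu_\pm(d\lambda).
\]
For $i=(\pm,k,m)$, let $X^i$ be a compensated compound Poisson process of rate $c_i$ whose jumps are $\pm2^{-k}$ times $\mathrm{Gamma}(m)$ variables. Then, for some constant $b$,
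\begin{equation}\label{eq:X}
X_t=bt+\sigma B_t+J_t+\sum_iX^i_t,
\end{equation}
where $B$ is a Brownian motion, $J$ is compound Poisson with L\'evy measure $\nu_0$, and all terms are independent.

The input of the algorithm consists of $\alpha$, $b$, $\sigma$, the upper bound in (A), the mass of $\nu_0$, a sampler for the jumps of $J$ with light running time, and a routine that evaluates $c_{\pm,k,m}$ at a cost polynomial in $k+m$. These are elementary for a stable or tempered stable density $e^{-ax}x^{-1-\alpha}$, $a\ge0$, whose Bernstein measure is $(\lambda-a)_+^\alpha d\lambda/\Gamma(1+\alpha)$. The binomial theorem writes $c_{\pm,k,m}$ as a sum of $m$ explicit terms. A jump of $J$ is exponential in modulus, with a rate drawn by rejection from the density $\alpha\lambda^{\alpha-1}$ on $(0,1]$.

Let $\mu=\mu_++\mu_-$. By (A), $\mu((1,r])\le e(f(1/r)+f(-1/r))\le Cr^{1+\alpha}$. It follows that, if $q$ is a large constant and $x=2^{-k-q}$, the values of $\lambda$ outside $(2^k,2^{k+2q}]$ contribute at most half of $f(x)+f(-x)$. Hence $\mu((2^k,2^{k+2q}])\ge2^{k(1+\alpha)}/C$. With $k_0=2q$ we obtain
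\begin{equation}\label{eq:rates}
c_{\pm,k,m}\le C2^{k\alpha-m},\qquad\sum_{k'=k}^{k+k_0}(c_{+,k',1}+c_{-,k',1})\ge2^{k\alpha}/C.
\end{equation}

The component $i=(\pm,k,1)$ contributes $c_iu^2/(4^k+u^2)$ to $-\log|\EE e^{\mathrm iuX_1}|$. By~\eqref{eq:rates}, the latter is at least $|u|^\beta/C$ for $|u|\ge2$. Fourier inversion gives the first of the bounds
\begin{equation}\label{eq:basic}
\sup_x\PP(|X_t-x|\le r)\le Crt^{-1/\beta},\qquad\PP\Big(\sup_{s\le t}|X_s|>r\Big)\le Ct/r^2,\qquad r,t\in(0,1].
\end{equation}
The second follows from Doob's inequality for $X-J$, since $J$ jumps before time $t$ with probability at most $Ct$.

\subsection{Almost sure bounds}
A \emph{gamma walk} $(G_n)_{n\ge0}$ is the sequence of partial sums of i.i.d.\ standard exponentials. We realise $X^i$ through two independent gamma walks $T^i$ and $G^i$:
\[
\Pi^i_t=\max\{n:T^i_n\le c_it\},\qquad X^i_t=\pm2^{-k}\big(G^i_{m\Pi^i_t}-mc_it\big).
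\]
All the walks, and $B$, are built from disjoint parts of one array from Lemma~\ref{lem:array}. The process $J$ is drawn in full at the start. Let $\Lambda$ be $1+\log H$ plus the number of jumps of $J$ in $[0,1]$. This variable is light and known to the algorithm. We write $P_j$ for any quantity $C(\Lambda+j)^C$ whose constant can be computed from the input.

\begin{lem}\label{lem:comp}
Let $i=(\pm,k,m)$, $P=P_{k+m}$ and $0\le s<t\le1$. Then
\[
\Pi^i_t-\Pi^i_s\le P(1+c_i(t-s)),\qquad|X^i_t-X^i_s|\le P2^{-k}\big(1+\sqrt{c_i(t-s)}\big).
\]
In $P$ operations one can compute $X^i_t$, and the time and size of the next jump of $X^i$ after $s$ in $[0,1]$, if there is one. There is a computable $C_1\ge8$ such that $\Pi^i_1=0$ whenever $m>m_k:=C_1(k+\Lambda)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:walk} of Appendix~\ref{app} with $q$ a large multiple of $\Lambda+k+m$. It gives $T^i_{2^q}\ge2^{q-1}>c_i$, so $\Pi^i_1<2^q$. Applied with $q+m$ in place of $q$, it shows that an increment of either walk over $n$ steps, among the first $m2^q$, differs from $n$ by at most $P\sqrt n$.

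Put $D=\Pi^i_t-\Pi^i_s$ and $x=c_i(t-s)$. Then $x$ is at most an increment of $T^i$ over $D+1$ steps and at least one over $(D-1)^+$ steps. So $|D-x|\le P\sqrt{D+1}$. After enlarging $P$, this implies $D\le P(1+x)$ and $|D-x|\le P(1+\sqrt x)$. The bound on $X^i$ follows from $2^k|X^i_t-X^i_s|\le P\sqrt{mD}+m|D-x|$.

The value $\Pi^i_t$ is found by binary search in $T^i$, which gives the stated costs. Finally, Lemma~\ref{lem:walk} gives $T^i_1\ge(CHk^2m^2)^{-1}$. By~\eqref{eq:rates}, this exceeds $c_i$ when $m>m_k$.
\end{proof}

Let $X^{(j)}$ be the sum of $bt$, $J$ and the components with $k\le j$ and $m\le m_j$. The components with $m>m_{\max\{k,j\}}$ are linear, and by~\eqref{eq:rates} the moduli of their slopes sum to at most $C2^{-j}$. Summing Lemma~\ref{lem:comp} over the other omitted components, we find that $X-\sigma B-X^{(j)}$ oscillates on any interval of length $h$ by at most
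\begin{equation}\label{eq:rem}
C2^{-j}+\sum_{k>j}P_k2^{-k}\big(1+2^{k\alpha/2}\sqrt h\big)\le P_j\big(2^{-j}+2^{-j(1-\alpha/2)}\sqrt h\big).
\end{equation}

If $\sigma>0$, build $B$ from its L\'evy--Ciesielski series, with coefficients obtained from the array by the Box--Muller formula. The coefficients of generation $q$ are bounded by $C(\Lambda+q)$. The corresponding tent functions have disjoint supports, heights $O(2^{-q/2})$ and slopes $O(2^{q/2})$. So $B$ oscillates by at most $P_j2^{-j}$ on intervals of length $4^{-j}$, and $O(j)$ terms give $B_t$ to within $P_j2^{-j}$.

The \emph{cells} of generation $j$ are the closed dyadic subintervals of $[0,1]$ of length $2^{-\lceil j\beta\rceil}$. Let $A$ be a subinterval of such a cell, with left endpoint $s$. By~\eqref{eq:rem} with $h=1$ and $\lceil j/(1-\alpha/2)\rceil$ in place of $j$, we can compute $X_s$ to within $P_j2^{-j}$. On the cell, $X-X^{(j)}$ oscillates by at most $P_j2^{-j}$. The process $X^{(j)}$ is piecewise linear there, with at most $P_j$ jumps, and these can be listed. We conclude:
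\begin{equation}\label{eq:cell}
\text{in }P_j\text{ operations, }\sup\nolimits_AX\text{ can be computed to within }\delta_j:=C_2(\Lambda+j)^{C_2}2^{-j},
\end{equation}
where $C_2\ge1$ is a computable constant.

\subsection{Searching for the supremum}
Only a few cells come close to the supremum. Let $K_n$ be the maximum, over all intervals $A\subset[0,1]$, of the number of cells $I$ of generation $n$ with $\sup_{I\cap A}X\ge\sup_AX-2^{-n}$.

\begin{lem}\label{lem:count}
There is a light $W$ such that $K_n\le Cn+W$ for all $n$.
\end{lem}

\begin{proof}
Put $w=2^{-n}$. By~\eqref{eq:basic}, we can choose $t_0=Cw^\beta$ with $\PP(|X_{t_0}|\le3w)\le1/2$, except for finitely many $n$, for which $K_n$ is bounded. Suppose that $\PP(X_{t_0}>3w)\ge1/4$. Otherwise apply the argument below to the time-reversed path, which has the law of $-X$.

Fix a cell $I$ and put $x=\sup_IX$. Starting from the right endpoint of $I$, wait until $X$ enters $(x-2w,\infty)$, let a window of length $t_0$ elapse, and repeat. By the strong Markov property, each window ends above $x+w$ with conditional probability at least $1/4$. Each window meets at most $C$ cells. So, with probability at least $1-(3/4)^j$, the process visits $(x-2w,\infty)$ in at most $Cj$ cells after $I$ before it exceeds $x+w$.

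For a given $A$, all but two of the cells counted in $K_n$ lie inside $A$. Let $I$ be the first of those. Then $X\le x+w$ on $A$, and $X$ visits $(x-2w,\infty)$ in each of the others. There are at most $4^n$ choices of $I$, so $\PP(K_n>3+Cj)\le4^n(3/4)^j$. Now use~\eqref{eq:union}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Start with the cells of generation one that meet $A$. At stage $j$, estimate $\sup_{I\cap A}X$ by~\eqref{eq:cell} for each current cell $I$. Discard the cells whose estimate is more than $2\delta_j$ below the largest. Replace each survivor by its subcells of generation $j+1$ that meet $A$, of which there are at most four.

A cell with $\sup_{I\cap A}X=\sup_AX$ is never discarded, so the largest estimate is within $\delta_j$ of $\sup_AX$. We stop when $\delta_j\le2^{-n}$, which happens by stage $C(n+\Lambda)$.

Every survivor of stage $j$ has $\sup_{I\cap A}X\ge\sup_AX-4\delta_j$. Let $j'\le j$ be the largest integer with $2^{-j'}\ge4\delta_j$, so that $2^{j-j'}\le P_j$. If $j'\ge1$, there are at most $4^{j-j'}K_{j'}$ survivors. Otherwise there are at most $4^j\le P_j$. Lemma~\ref{lem:count} now gives the bound on the cost. For the infimum, consider $-X$.
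\end{proof}

\section{Admissible Points}\label{sec:adm}

Assume from now on that $0$ is regular for both half-lines.

A \emph{frame of level $l$} is a pair $F=(I_1,I_2)$ of closed dyadic intervals of length $2^{-l}$, with $I_1$ to the left of $I_2$, whose complement in $[0,1]$ has three components. The \emph{frame of $X$}, written $F(X)$, is the frame of lowest level with $\tau_1\in I_1$ and $\tau_2\in I_2$. It exists a.s. Any path whose extremal times lie in the interiors of the same two intervals has the same frame.

Fix a frame $F$ of level $l$. For $r=1,2,3$, let $A_r$ be the first open dyadic interval of length $2^{-l}$ in the $r$-th component of the complement. Take the first index in the list $(+,1,1),(-,1,1),(+,2,1),\ldots$ whose process jumps in $A_r$; it exists by~\eqref{eq:rates}. The first jump of this process in $A_r$ is the $r$-th \emph{marked jump}. Denote its time by $s_r$ and its size by $y_r=\pm2^{-k_r}e_r$.

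The choice depends only on jump times. So $e_1,e_2,e_3$ are independent standard exponentials, independent of the chosen indices, the times $s_r$ and the path with the marked jumps removed. Draw three further standard exponentials $e'_r$, and let $O_r$ be the open interval between $0$ and $\pm2^{-k_r}(e_r+e'_r)$. Given the $s_r$, the $O_r$ and the path with the marked jumps removed, the $y_r$ are then independent and uniform on the $O_r$. Write $\omega=(X,(s_r,O_r)_{r\le3})$.

For $I=[a,a+h]$ and $u\in[0,h)$, the \emph{rotation} of $I$ by $u$ cuts the path at $c=a+h-u$ and exchanges the two pieces. That is, it replaces $X_t$ by
\begin{equation}\label{eq:rot}
X_{t+h-u}-X_c+X_a\quad\text{on }[a,a+u),\qquad X_{t-u}-X_c+X_{a+h}\quad\text{on }[a+u,a+h),
\end{equation}
and leaves the rest of the path unchanged. The torus $\mathbb T^5$ acts on $\omega$ by rotating $I_1$ and $I_2$ and by translating each $y_r$ cyclically in $O_r$. Each $g\in\mathbb T^5$ preserves the law of $\omega$. For the translations this was just shown. For the rotations it holds because $X$ has stationary independent increments and the marked jumps are chosen outside $I_1\cup I_2$.

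Suppose that $F(X)=F$, and let $z=(t_1,t_2,x_1,x_2,x_3)\in I_1\times I_2\times\mathbb R^3$. First rotate each $I_i$ by $(t_i-\tau_i)\bmod2^{-l}$, which carries $\tau_i$ to $t_i$. Then give the marked jumps the unique sizes $y'_r$ for which the path takes the values $x_1,x_2,x_3$ at the times $t_1,t_2,1$. This is possible because $s_1<t_1<s_2<t_2<s_3<1$. Call the result $X^z$, and put $\omega^z=(X^z,(s_r,O_r)_{r\le3})$.

The point $z$ is \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(i)] $y'_r\in O_r$ for $r=1,2,3$.
\item[(ii)] For $i=1,2$, the path $X^z$ has at $t_i$ a unique global extremum, of the same type as that of $X$ at $\tau_i$.
\end{itemize}
Let $\mathcal R(\omega)$ be the set of admissible points. If $z\in\mathcal R(\omega)$, with $t_1$ and $t_2$ in the interiors of $I_1$ and $I_2$, then $Z(X^z)=z$, $F(X^z)=F$ and $(\omega^z)^{z'}=\omega^{z'}$ for every $z'$. Consequently
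\begin{equation}\label{eq:Rinv}
\mathcal R(\omega^z)=\mathcal R(\omega).
\end{equation}

Each $z$ satisfying (i) corresponds to one $g\in\mathbb T^5$ with $\omega^z=g\omega$, and conversely, up to null sets. For fixed $(t_1,t_2)$, the map $(x_r)\mapsto(y'_r)$ is affine and triangular with determinant one. So, with $dg$ the Haar probability measure,
\begin{equation}\label{eq:jac}
dz=v(\omega)\,dg,\qquad v(\omega)=4^{-l}|O_1||O_2||O_3|.
\end{equation}

\begin{prop}\label{prop:exact}
Let $N$ be the value of $n$ at which Algorithm~\ref{alg:main} stops. If $N<\infty$ a.s., then $z_N$ has the law of $Z$.
\end{prop}

\begin{proof}
Condition on $\Theta$ and fix a frame $F$ of level $l$. Let $\mathcal D$ be the set of pairs $(\omega,g)$ such that $\omega$ and $g\omega$ both have frame $F$, and $g$ carries the times $\ov\tau,\un\tau$ of $\omega$ to those of $g\omega$. The involution $(\omega,g)\mapsto(g\omega,g^{-1})$ preserves $\mathcal D$, the function $v$ and the measure $\PP(d\omega)\,dg$. By~\eqref{eq:jac}, for every measurable $\varphi\ge0$,
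\begin{equation}\label{eq:sym}
\EE\Big[1_{\{F(X)=F\}}\int_{\mathcal R(\omega)}\varphi(\omega,\omega^z)\,dz\Big]=\EE\Big[1_{\{F(X)=F\}}\int_{\mathcal R(\omega)}\varphi(\omega^z,\omega)\,dz\Big].
\end{equation}
On $\{F(X)=F\}$, for $n\ge l$ and $z\in\mathcal R(\omega)$,
\[
\PP(N=n,\,z_n\in dz\mid\omega)=2^{5n}1_{\{z\in Q_n\}}\prod_{j=l}^{n-1}\big(1-2^{5j}|Q_j\cap\mathcal R(\omega)|\big)\,dz.
\]
If $z\in Q_n$, then $z$ and $Z$ lie in the same cubes $Q_j$ for all $j\le n$. With~\eqref{eq:Rinv}, this shows that the density above is symmetric in $\omega$ and $\omega^z$. So~\eqref{eq:sym} gives, for every Borel set $E$,
\[
\PP(z_N\in E,\,N=n,\,F(X)=F)=\PP(Z\in E,\,N=n,\,F(X)=F).
\]
Sum over $n$ and $F$.
\end{proof}

\section{Implementation and Running Time}\label{sec:time}

Every decision in Algorithm~\ref{alg:main} is made by comparing real numbers that can be approximated by queries. We raise the precision until the comparison is settled. The decisions are then always correct, and it remains to show that near ties are rare. For $s\in(0,1)$ put
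\[
\gap(X,s)=\min\Big\{\big|\sup_{[0,s]}X-\sup_{[s,1]}X\big|,\ \big|\inf_{[0,s]}X-\inf_{[s,1]}X\big|\Big\}.
\]

\begin{lem}\label{lem:gap}
If $s\in[\delta,1-\delta]$ and $\eps\in(0,1]$, then $\PP(\gap(X,s)\le\eps)\le C\eps^\kappa/\delta$.
\end{lem}

\begin{proof}
It suffices to treat the suprema. Put $\eta=\eps^{\beta/2}$; we may assume that $\eta\le\delta/2$. Consider $X$ on $[0,\infty)$. For $t\ge s$, let $E_t$ be the event that its suprema over $[t-\eta,t+\eta]$ and $[t-\delta,t+\delta]$ agree. These events have equal probabilities. Those with $t\in(s+3\eta\ZZ)\cap[s,s+\delta/2]$ are a.s.\ disjoint, since suprema over two disjoint closed intervals a.s.\ differ. Hence $\PP(E_s)\le6\eta/\delta$.

Off $E_s$, the modulus of $\sup_{[0,s]}X-\sup_{[s,1]}X$ equals that of $\sup_{[0,s-\eta]}X-\sup_{[s,1]}X$ or that of $\sup_{[0,s]}X-\sup_{[s+\eta,1]}X$. Up to sign, each of these is an increment of $X$ over time $\eta$ plus an independent variable. By~\eqref{eq:basic}, it lies in $[-\eps,\eps]$ with probability at most $C\eps\eta^{-1/\beta}=C\eps^{1/2}$.
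\end{proof}

In particular, $\tau_1$ and $\tau_2$ are a.s.\ not dyadic rationals.

\begin{prop}\label{prop:time}
There is a light $W$ such that the running time of Algorithm~\ref{alg:main} is at most $C(l+W)^C$, where $l$ is the level of the frame of $X$.
\end{prop}

\begin{proof}
\emph{Step 1: the frame and the cubes.} By Lemma~\ref{lem:gap} and~\eqref{eq:union},
\begin{equation}\label{eq:dyadgap}
\gap(X,s)\ge2^{-Cn-W}\qquad\text{for all }n\text{ and all }s\in2^{-n}\ZZ\cap(0,1).
\end{equation}
Comparing the extrema over $[0,s]$ and $[s,1]$ shows on which side of $s$ the times $\ov\tau$ and $\un\tau$ lie. So bisection finds their first $n$ digits, using queries of precision at most $Cn+W$. Since $\Theta$ is uniform, \eqref{eq:union} also shows that the last three coordinates of $Z$ are at distance at least $2^{-Cn-W}$ from the faces of $Q_n$. Thus $Q_n$ is found with precision $Cn+W$, and the frame with precision $Cl+W$.

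\emph{Step 2: the marked jumps.} By~\eqref{eq:rates}, the probability that some dyadic interval of length $2^{-n}$ contains no jump of the components $(\pm,k,1)$, $k\le j+k_0$, is at most
\[
2^n\exp(-2^{j\alpha-n}/C)\le C4^n2^{-j\alpha}.
\]
So $k_r\le Cl+W$ by~\eqref{eq:union}, and Lemma~\ref{lem:comp} finds the marked jumps exactly in $C(l+W)^C$ operations. For each of the at most $4^n$ frames of level $n$, we have $\PP(\min_r\min\{e_r,e'_r\}\le\eps)\le6\eps$. Using~\eqref{eq:union} again,
\begin{equation}\label{eq:slack}
\dist(y_r,\partial O_r)=2^{-k_r}\min\{e_r,e'_r\}\ge2^{-Cl-W}.
\end{equation}

\emph{Step 3: the number of proposals.} For $l',n\in\NN$, let $o(l',n)$ be the largest oscillation of $X$ on the $2^{-n}$-neighbourhood of a point of $2^{-l'}\ZZ\cap(0,1)$. By~\eqref{eq:basic}, $\PP(o(l',n)>2^{-n/4})\le C2^{l'-n/2}$. So $o:=o(l,n)\le2^{-n/4}$ for all $n\ge Cl+W$.

Let $z\in Q_n$. The rotation of $I_i$ cuts off a piece of length at most $2^{-n}$ at one end and moves it to the other. By~\eqref{eq:rot}, the remaining piece, which contains $\tau_i$, moves vertically by at most $o$. The new values on the short piece are within $o$ of the value of $X$ at an endpoint of $I_i$. Changing the marked jumps then moves the path by at most $o+2^{-n}$, and $|y'_r-y_r|\le2(o+2^{-n})$.

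Thus every value of $X^z$ outside the piece containing $t_i$ is within $2(o+2^{-n})$ of a value of $X$ outside the interior of $I_i$. Also $|x_i-X_{\tau_i}|\le2^{-n}$. It follows that $z$ is admissible if $3(o+2^{-n})$ is smaller than the distances in~\eqref{eq:slack} and than the gaps of $X$ at the endpoints of $I_1$ and $I_2$. By~\eqref{eq:dyadgap} and~\eqref{eq:slack}, we obtain $N\le C(l+W)$.

\emph{Step 4: testing a proposal.} We may suppose that $z_n$ is defined for every $n\ge l$. Let $z=z_n$, and let $c_1,c_2$ be the cut points of the two rotations. The path $X^z$ consists of translates of the ten pieces of $X$ cut out by $c_1,c_2$, the $s_r$ and the endpoints of $I_1,I_2$. The piece containing $t_i$ has its own unique extremum at $t_i$. So condition (ii) only asks whether this extremum beats those of the other nine pieces.

The test proceeds in rounds $j=1,2,\ldots$. In round $j$ we compute $j$ digits of $\tau_1$ and $\tau_2$. Once these reveal the signs of $t_i-\tau_i$, they locate $c_i$ to within $2^{-j}$. We then make a bounded number of queries of precision $j$: the values at the cut points, the extrema of the pieces, and the oscillation of $X$ within $2^{1-j}$ of the estimate of $c_i$. By~\eqref{eq:rot}, these give the $y'_r$ and the extrema of all pieces of $X^z$, with a known error bound of at most $C(2^{-j}+o_{n,j})$. Here $o_{n,j}$ is the largest oscillation of $X$ within distance $2^{2-j}$ of $c_1$ or of $c_2$. We stop when (i) is decided and, if (i) holds, when (ii) is decided too.

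Let $\Delta_n$ be the smallest of the following numbers: $|t_i-\tau_i|$; $\dist(y'_r,\partial O_r)$; and, if (i) holds, the gaps of $X^z$ at the six endpoints of its pieces in $I_1$ and $I_2$. The path $X^z$ is a.s.\ continuous at these six points. The test is over once $C(2^{-j}+o_{n,j})<\Delta_n$. We claim that
\begin{equation}\label{eq:margins}
\PP(l\le n,\,o_{n,j}>2^{-j/4})\le C2^{n-j/2},\qquad\PP(l\le n,\,\Delta_n\le\eps)\le C2^{Cn}\eps^\kappa.
\end{equation}

Given $X$ and $\Theta$, each $c_i$ has a density bounded by $2^n$. So the first bound follows from Fubini's theorem and~\eqref{eq:basic}. For the second, condition on $\omega$, $\Theta$ and all coordinates of $z$ except $t_i$, respectively $x_r$. Then $t_i-\tau_i$, respectively $y'_r$, has a density bounded by $2^n$. This handles the first two types of numbers in $\Delta_n$.

For the gaps, fix a frame $F$ of level at most $n$; there are at most $4^{n+1}$ of them. For fixed $g\in\mathbb T^5$, the path of $g\omega$ has the law of $X$. The six endpoints are then deterministic and lie in $[2^{-n},1-2^{-n}]$. By Lemma~\ref{lem:gap}, the event $E_g$ that one of the six gaps is at most $\eps$ has probability at most $C2^n\eps^\kappa$. The conditional density of $z_n$ is at most $2^{5n}$. By~\eqref{eq:jac} and the Cauchy--Schwarz inequality, the contribution of $F$ is therefore at most
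\[
2^{5n}\int_{\mathbb T^5}\EE[v(\omega)1_{E_g}]\,dg\le C2^{6n}\eps^{\kappa/2},
\]
because $v(\omega)\le\prod_r(e_r+e'_r)$. This proves~\eqref{eq:margins}. By~\eqref{eq:union}, the test of $z_n$ ends by round $C(n+W)$, simultaneously for all $n\ge l$.

Altogether, the algorithm makes at most $C(l+W)^C$ queries, each of precision at most $C(l+W)$. Proposition~\ref{prop:path} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $l<\infty$ a.s., Propositions~\ref{prop:time} and~\ref{prop:exact} give termination and exactness. Assume~\eqref{eq:B}. The tail bound follows from Proposition~\ref{prop:time} once we show that $l$ is light. If $\min\{\tau_1,\tau_2-\tau_1,1-\tau_2\}>2^{1-n}$, then $l\le n$. So it suffices to prove that this minimum is at most $\delta$ with probability $O(\delta^\kappa)$.

Since $\PP(\pm X_t>0)\ge\PP(\pm X_{t/n}>0)^n$, there is $p\in(0,1/2]$ with $\PP(\pm X_t>0)\ge p$ for all $t\in(0,1]$. Let $T\le1$. By~\eqref{eq:SB}, the distance from either extremal time on $[0,T]$ to either endpoint stochastically dominates the total length of the sticks that are kept independently with probability $p$. As in~\eqref{eq:triple}, this length is $T$ times a $\mathrm{Beta}(p,1-p)$ variable. Hence
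\begin{equation}\label{eq:ends}
\PP(\text{an extremal time on }[0,T]\text{ is within }\delta\text{ of }0\text{ or }T)\le C(\delta/T)^p.
\end{equation}
This handles $\tau_1$ and $1-\tau_2$.

For $\tau_2-\tau_1$, let $r,\eta\in(0,1]$. Put $\sigma_0=0$ and $\sigma_{n+1}=\inf\{t>\sigma_n:|X_t-X_{\sigma_n}|>r/3\}$. By~\eqref{eq:basic}, each of the i.i.d.\ differences $\sigma_{n+1}-\sigma_n$ exceeds $r^2/C$ with probability at least $1/2$. So $\sum_n\PP(\sigma_n\le1)\le Cr^{-2}$.

If $|X_1|>r$, then $|X_{\tau_2}-X_{\tau_1}|>r$, so some $\sigma_n$ lies in $(\tau_1,\tau_2]$. If also $\tau_2-\tau_1\le\delta$ and $\tau_2\le1-\eta$, then $[\sigma_n,1]$ has length at least $\eta$, and $X$ attains an extremum over this interval within $\delta$ of $\sigma_n$. The strong Markov property, \eqref{eq:basic} and~\eqref{eq:ends} give
\[
\PP(\tau_2-\tau_1\le\delta)\le Cr+C\eta^p+Cr^{-2}(\delta/\eta)^p.
\]
Take $\eta=\delta^{1/2}$ and $r=\delta^{p/6}$.

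Finally, a non-monotone stable process of index $\alpha<2$ satisfies (A). It satisfies~\eqref{eq:B} because $\PP(X_t>0)=\rho\in(0,1)$ for all $t>0$, and regularity follows by Blumenthal's zero--one law.
\end{proof}

\appendix

\section{Sampling gamma walks}\label{app}

A walk uses the entries of the array whose addresses begin with a prefix $v'$ that names the walk. The weight $p_{v'}$ is defined as in Lemma~\ref{lem:array}. For $T^i$ and $G^i$ we have $p_{v'}\ge(Ck^2m^2)^{-1}$.

\begin{lem}\label{lem:walk}
A gamma walk $G$ can be built from these entries so that $G_1\ge p_{v'}/(CH)$ and the following holds for every $q\in\NN$, with $L=q+\log(H/p_{v'})$. For all integers $0\le n<n'\le2^q$, the value $G_{n'}$ can be computed in $CL^2$ operations, and
\[
|G_{n'}-G_n-(n'-n)|\le CL^2\sqrt{n'-n}.
\]
\end{lem}

\begin{proof}
Write $G(I)$ for the increment over $I$. We first draw independent increments over the \emph{blocks} $(0,1],(1,2],(2,4],(4,8],\ldots$, and then halve the blocks repeatedly. After the prefix, the address of a uniform records the binary logarithm of the length of the interval, its position, a trial number and a bounded label. For intervals in $(0,2^q]$ the trial numbers will be at most $CL$. So every uniform $U$ used for such intervals satisfies $\min\{U,1-U\}\ge e^{-L'}$, with $L'=CL\ge1$.

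\emph{Blocks.} For a block of length one, use $-\log U\in[1-U,L']$. This gives the bound on $G_1$. For a block of length $a\ge2$, use $a-1+\zeta\sqrt a$, where $\zeta$ has density proportional to
\[
h(x)=\Big(1+\frac{x\sqrt a}{a-1}\Big)_+^{a-1}e^{-x\sqrt a}.
\]
We have $y-y^2/2\le\log(1+y)\le y-y^2/(2+2y)$ for $y\ge0$, and $\log(1+y)\le y-y^2/2$ for $-1<y\le0$. These inequalities give
\[
e^{-1}1_{[0,1]}(x)\le h(x)\le e^{(1-|x|)/2}.
\]

Draw $\zeta$ by the following rejection scheme. With probability $(1+4e^{3/2})^{-1}$, a trial is \emph{sure} and returns a uniform point of $[0,1]$. Otherwise it proposes $x$ with density $e^{-|x|/2}/4$, and accepts with probability $(h(x)-e^{-1}1_{[0,1]}(x))e^{(|x|-1)/2}$. The accepted value has density proportional to $h$. The index of the first sure trial is geometric. We draw it beforehand by inversion from one entry of the array, so it is at most $CL$. The proposals are also drawn by inversion, so $|\zeta|\le2L'$. Thus $d(I):=|G(I)-|I||/\sqrt{|I|}$ is at most $3L'$ for every block $I$.

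\emph{Halving.} An interval $I$ of length $2a$ gives its halves the increments $G(I)(1\pm D)/2$, where $(1+D)/2$ is an independent $\mathrm{Beta}(a,a)$ variable. By Ulrich's formula~\cite{Ulr84} (see also~\cite[Ch.~IX]{Dev86}), we may take
\[
D=\sqrt{1-U^{2/(2a-1)}}\,\cos(2\pi U'),\qquad\text{so that}\qquad|D|\le\sqrt{2L'/a}.
\]
The beta--gamma algebra shows that the unit increments are i.i.d.\ standard exponential. Computing $G_{n'}$ takes at most $q+1$ blocks and $q$ halvings, which gives the stated cost.

A half $I'$ of $I$ satisfies $d(I')\le d(I)(1+|D|)/\sqrt2+\sqrt a\,|D|$. If $a\ge32L'$, this is at most $0.9\,d(I)+\sqrt{2L'}$. By induction, $d\le15L'$ on all blocks and on all their dyadic subintervals of length at least $32L'$. A shorter dyadic interval lies in one of these with length below $64L'$. Since $G$ is increasing, it therefore has $d\le CL^2$. Finally, $(n,n']$ is a disjoint union of dyadic subintervals of blocks, with at most four of each length. Summing over them completes the proof.
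\end{proof}

\end{document}
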